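\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\parskip = \medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\grad}{\nabla}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[PMCs via Large Tori]{Prescribed Mean Curvature Hypersurfaces in Euclidean Space via Large Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

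\begin{abstract}
We give a short proof of Mazurowski's existence theorem for closed hypersurfaces with prescribed mean curvature $h$ in $\R^{n+1}$, $3\le n+1\le 7$, where $h$ tends to a positive constant at infinity. The proof applies the min-max theorem for closed manifolds on one large torus and then locates the resulting hypersurface using its Morse index. Two of the four original hypotheses on $h$ turn out to be unnecessary. The argument also works in asymptotically flat manifolds, with no condition on the rate of decay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{PMC Surfaces in Euclidean Space}
Problem 59 of Yau's list \cite{Y} asks which functions on $\R^3$ occur as the mean curvature of a closed embedded surface of given genus. The following version, in which the topology is left free, makes sense in every dimension:
\begin{itemize}
\item[] Given $h\colon \R^{n+1}\to\R$, is there a closed hypersurface whose mean curvature at each of its points $x$ equals $h(x)$?
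\end{itemize}
A hypersurface of this kind is called an $h$-PMC. Those that bound a region $\Omega$ correspond to critical points of
\[
A^h(\Omega)=\area(\bd\Omega)-\int_\Omega h .
\]
Suppose $h$ tends to a constant $c>0$ at infinity. Then $A^h$ has a mountain pass level $\omega$ (Definition \ref{width}). A ball of radius $n/c$ moving off to infinity is asymptotically critical, with limiting energy $A^c(B_{n/c})$, so one expects compactness only below this level.

In $\R^3$, Caldiroli and Musina \cite{CM1,CM2} turned this expectation into existence results for branched immersed spheres. Mazurowski \cite[Theorem 1]{Maz} treated the dimensions $3\le n+1\le 7$ with the min-max theory of Zhou and Zhu \cite{ZZ,Z}. He produced an almost embedded $h$-PMC under four hypotheses:
\begin{itemize}
\item[(H1)] $h\to c>0$ smoothly at infinity;
\item[(H2)] $|x\cdot\grad h|<\sigma h$ outside a compact set, for some $\sigma\in(0,1)$;
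\item[(H3)] the zero set of $h$ obeys condition $(\dagger)$ of \cite{ZZ};
\item[(H4)] $\omega<A^c(B_{n/c})$.
\end{itemize}
Later work has dealt with other regimes. Stryker \cite{Str} considers functions on $\R^{n+1}$ with $h\le C|x|^{-1-\alpha}$, and Chambers, Dey, Liokumovich, Zhou, and Zhu \cite{CDLZZ} consider integrable functions on manifolds of sublinear volume growth. Neither setting includes a function on $\R^{n+1}$ with a positive limit at infinity.

The purpose of this paper is to give a simpler proof of Mazurowski's theorem. It makes no use of (H2) or (H3), and so it yields the following stronger statement.

\begin{theorem}
\label{main}
Let $3\le n+1\le 7$ and let $h\colon\R^{n+1}\to\R$ be smooth. Assume that $h\to c>0$ and $\grad h\to 0$ at infinity, and that $\omega<A^c(B_{n/c})$. Then $\R^{n+1}$ contains a smooth, closed, almost embedded $h$-PMC.
\end{theorem}

Our proof and that of \cite{Maz} both rest on Zhou's min-max and compactness theorems for closed manifolds \cite{Z}. They differ in how they handle infinity. In \cite{Maz}, the function $h$ is cut off to zero in order to create a barrier. The area of the resulting solutions must then be bounded, and this takes (H2), Struwe's monotonicity trick, and a modified proof of the min-max theorem. The cutoff is finally removed by means of Topping's diameter inequality, a limit at infinity, and Alexandrov's theorem. None of these steps is needed here. The closed theory is used without modification, and the rest consists of two elementary estimates, Propositions \ref{diam} and \ref{noescape}.

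\subsection{CMC Surfaces in Asymptotically Flat Manifolds}
The second theorem of \cite{Maz} gives a closed surface of constant mean curvature $c$ in any asymptotically flat $3$-manifold with $\omega<A^c(B_{2/c})$. Mazurowski and Zhu \cite{MZ} extended the method to manifolds with boundary and to asymptotically hyperbolic manifolds. They also verified the strict inequality when the scalar curvature is non-negative and the end is not Euclidean.

Our argument is insensitive to the geometry of a compact region, so it also proves this second theorem, in the following form.

\begin{theorem}
\label{main2}
Let $3\le n+1\le7$, let $M^{n+1}$ be asymptotically flat in the sense of Definition \ref{af}, and let $h\colon M\to\R$ be smooth. Assume that $h\to c>0$ and $\grad h\to0$ at infinity, and that $\omega$ is less than the Euclidean value $A^c(B_{n/c})$. Then $M$ contains a smooth, closed, almost embedded $h$-PMC.
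\end{theorem}

\subsection{Outline of Proof}
We change $h$ to the constant $c$ far from the origin and regard it as a function on a flat torus of size $L$. After a generic perturbation, min-max theory gives an embedded solution $\Sigma=\bd\Omega$ with index at most one and energy below $A^c(B_{n/c})$. Its area is $O(L^{n+1})$, simply because that is the volume of the torus.

This crude bound is enough. Where the mean curvature is close to $c$, the stability inequality forces area to grow exponentially with distance. Hence every component of $\Sigma$ has diameter $O(\log L)$, and a component that meets $B_{L/2}$ cannot reach the region where $h$ was changed. If no component met $B_{L/2}$, then $\Sigma$ would be connected, with bounded diameter and nearly constant mean curvature. The first variation under dilations and the isoperimetric inequality would then give it energy at least $A^c(B_{n/c})-o(1)$, which is too much. To finish, we fix one large $L$ and let the perturbation tend to zero.

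Each ingredient has a history. The link between finite index and exponential area growth for constant mean curvature hypersurfaces goes back to Alencar and do Carmo \cite{AdC} and to do Carmo and D.~Zhou \cite{dCZ}; see also \cite{INS}. Proposition \ref{diam} is a version of it for closed hypersurfaces. The dilation identity appears in \cite{CM2} and \cite{Maz}. Generic perturbation followed by compactness comes from \cite{Z}, and Stryker \cite{Str} uses it, as we do, to reach arbitrary smooth $h$. Approximation by periodic problems is classical in the study of homoclinic orbits \cite{Rab}, and Montezuma \cite{Mon} found minimal hypersurfaces in non-compact manifolds by placing a large piece inside a closed manifold.

\subsection{Organization}
Section \ref{background} fixes notation and states the results quoted from \cite{Z}. Theorem \ref{main} is proved in Section \ref{pmc}. Section \ref{asymp} makes the three adjustments needed for Theorem \ref{main2}.

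\section{Background and Notation}
\label{background}

Throughout, $3\le n+1\le 7$. Ambient manifolds have dimension $n+1$ and are connected, orientable\footnote{Orientability is a standing convention in \cite{Z}, on which \cite{Maz} also relies. We make no other use of it.}, and without boundary. The flat metric is denoted by $\delta$.

The mean curvature of a hypersurface $\Sigma$ with unit normal $\nu$ is $H=\div_\Sigma\nu$. If $\Sigma=\bd\Omega$, we always take $\nu$ to point out of $\Omega$, so that the boundary of the unit ball has $H=n$. An \emph{$f$-PMC} is a non-empty, smooth, closed, immersed hypersurface with $H=f$ for some choice of unit normal. It is \emph{almost embedded} if locally it is a finite ordered union of embedded sheets, which may touch but do not cross.

We write $\mathcal C(M)$ for the space of bounded sets of finite perimeter in a Riemannian manifold $M$. It carries the flat distance $\vol(\Omega\,\Delta\,\Omega')$. It also carries the $\mathbf F$-distance, which is the sum of the flat distance and the varifold distance between $\bd\Omega$ and $\bd\Omega'$. For varifolds of bounded mass in a fixed compact set, the varifold distance induces weak convergence.

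\begin{defn}
\label{width}
A \emph{mountain pass path} for $A^f$ is an $\mathbf F$-continuous path $\{\Omega_t\}_{t\in[0,1]}$ in $\mathcal C(M)$ with $\Omega_0=\emptyset$ and $A^f(\Omega_1)<0$. The number $\omega$ in Theorems \ref{main} and \ref{main2} is the infimum of $\sup_t A^h(\Omega_t)$ over all mountain pass paths for $A^h$.
\end{defn}

The \emph{index} of an embedded $f$-PMC is the index of the second variation form
\[
Q(\varphi)=\int_\Sigma |\grad\varphi|^2-\big(|\mathrm{II}|^2+\Ric(\nu,\nu)+\bd_\nu f\big)\varphi^2 ,
\]
where $\mathrm{II}$ is the second fundamental form. If the index is at most one, then $Q$ cannot be negative on two Lipschitz functions with disjoint supports.

We now state the two theorems we quote. Let $\{\Omega_t\}$ be an $\mathbf F$-continuous path in a closed manifold. Its min-max value is
\[
W=\inf\ \limsup_{i\to\infty}\ \sup_{t\in[0,1]}A^f(\Omega^i_t).
\]
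The infimum runs over all sequences of $\mathbf F$-continuous paths $\{\Omega^i_t\}$ that are homotopic to $\{\Omega_t\}$ in the flat topology, through paths whose endpoints stay within $\mathbf F$-distance $o(1)$ of $\Omega_0$ and $\Omega_1$ as $i\to\infty$.

\begin{theorem}[{\cite[Theorems 1.7 and 3.1, and \S3.3]{Z}}]
\label{minmax}
On a closed manifold $N$, there is a $C^\infty$-dense set of pairs $(g,f)$ consisting of a metric and a function, called good pairs, with the following property. Suppose $(g,f)$ is good, $\int_N f\ge0$, and $\{\Omega_t\}$ is an $\mathbf F$-continuous path with $W>\max\{A^f(\Omega_0),A^f(\Omega_1)\}$. Then there is an embedded $f$-PMC $\Sigma=\bd\Omega$ in $(N,g)$ with index at most one and $A^f(\Omega)=W$.
\end{theorem}

Embeddedness for good pairs comes from White's generic transversality theorem \cite{W}. For embedded hypersurfaces, the index used in \cite{Z} agrees with the one above.

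\begin{theorem}[{\cite[Theorems 2.6 and 2.8]{Z}}]
\label{compact}
Let $(g_k,f_k)$ be good pairs on a closed manifold $N$ that converge smoothly to a pair $(g,f)$. Let $\Sigma_k=\bd\Omega_k$ be embedded $f_k$-PMCs in $(N,g_k)$ with uniformly bounded area and index. Then a subsequence converges in the Hausdorff distance to an almost embedded $f$-PMC in $(N,g)$.
\end{theorem}

The limit pair need not be good, since nothing is claimed about multiplicity. The theorem is applied with non-generic limits in \cite{Maz} and \cite{Str} as well.

The hypothesis on $W$ in Theorem \ref{minmax} holds for every mountain pass path, by the following standard observation.

\begin{lem}
\label{positive}
A mountain pass path in a closed manifold has $0<W\le\sup_t A^f(\Omega_t)$.
\end{lem}

\begin{proof}
The constant sequence of paths gives the upper bound. By the isoperimetric inequality for small volumes, there are $b,v>0$ such that $A^f(\Omega)\ge b\vol(\Omega)^{n/(n+1)}$ whenever $\vol(\Omega)\le v$. In particular, $\vol(\Omega_0)<v<\vol(\Omega_1)$. For large $i$, any competing path $\{\Omega^i_t\}$ therefore contains a set of volume $v$. Hence $W\ge b\,v^{n/(n+1)}$.
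\end{proof}

\section{PMCs in $\R^{n+1}$}
\label{pmc}

\subsection{Set Up}
Let $h$ be as in Theorem \ref{main}, and let $B_r$ be the open ball of radius $r$ about the origin. Replacing $h(x)$ by $\frac nc h(\frac nc x)$, we may assume that $c=n$. Put $\beta=\vol(B_1)$. Since $\area(\bd B_1)=(n+1)\beta$, the energy hypothesis reads
\[
\omega<A^n(B_1)=\beta .
\]
The sets in a mountain pass path need not be uniformly bounded, so we first squeeze a path into a ball.

\begin{lem}
\label{path}
There are a number $\kappa<\beta$ and a mountain pass path $\{\Omega_t\}$ for $A^h$, contained in a fixed ball, with $\sup_t A^h(\Omega_t)<\kappa$.
\end{lem}

\begin{proof}
Choose a mountain pass path $\{E_t\}$ with $\sup_t A^h(E_t)<\beta$. The volumes of the $E_t$ are bounded, and hence so are the areas of the $\bd E_t$. Given $R>0$, choose a smooth function $\psi\colon[0,\infty)\to[0,2R)$ with $\psi(r)=r$ for $r\le R$ and $0<\psi'\le1$. The map $\Psi(x)=\psi(|x|)\,x/|x|$ is a smooth $1$-Lipschitz embedding of $\R^{n+1}$ into $B_{2R}$, and it is the identity on $B_R$. Thus $\Omega_t=\Psi(E_t)$ satisfies
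\[
A^h(\Omega_t)\le A^h(E_t)+2\sup|h|\cdot\vol(E_t\setminus B_R).
\]
By Dini's theorem, the last term tends to zero uniformly in $t$ as $R\to\infty$. For large $R$ we therefore have $\sup_t A^h(\Omega_t)<\beta$ and $A^h(\Omega_1)<0$.

The path $\{\Omega_t\}$ is flat continuous because $\Psi$ does not increase volume. Its boundaries vary continuously as varifolds because the $\bd E_t$ do, their areas are bounded, and the $n$-dimensional Jacobians of $\Psi$ tend to zero at infinity.
\end{proof}

Fix this path and the number $\kappa$. From now on, $C$ denotes a constant that depends only on $n$ and $h$ and may change from line to line.

\subsection{The Approximate Problems}
For large $L$, let $T_L$ be the torus obtained by identifying opposite faces of the cube $[-3L,3L]^{n+1}$. We view the balls $B_r$ with $r\le 2L$ as subsets of $T_L$. Fix a smooth function $0\le\zeta\le1$ that equals $1$ on $B_1$ and is supported in $B_2$. Put $\zeta_L(x)=\zeta(x/L)$ and
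\[
h_L=n+\zeta_L\,(h-n).
\]
This is a smooth function on $T_L$ that agrees with $h$ on $B_L$.

\begin{defn}
\label{solution}
An \emph{$L$-solution} consists of a good pair $(g,f)$ on $T_L$ and an embedded $f$-PMC $\Sigma=\bd\Omega$ in $(T_L,g)$ of index at most one, such that
\[
\|g-\delta\|_{C^2}+\|f-h_L\|_{C^1}\le 1/L\qquad\text{and}\qquad A^f(\Omega)\le\kappa .
\]
\end{defn}

\begin{prop}
\label{exist}
For every large $L$, there is a sequence of $L$-solutions whose pairs $(g_k,f_k)$ converge smoothly to $(\delta,h_L)$.
\end{prop}

\begin{proof}
For large $L$, the path $\{\Omega_t\}$ lies in $B_L$ and $\int_{T_L}h_L>0$. Choose good pairs $(g_k,f_k)\to(\delta,h_L)$. The areas of the $\bd\Omega_t$ are bounded, so for large $k$ we have, in the metric $g_k$,
\[
\int_{T_L}f_k>0,\qquad A^{f_k}(\Omega_1)<0,\qquad \sup_t A^{f_k}(\Omega_t)<\kappa .
\]
Now apply Lemma \ref{positive} and Theorem \ref{minmax}.
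\end{proof}

For an $L$-solution, all geometric quantities refer to $g$ unless they are called flat or Euclidean. Diameters are measured with the distance of $(T_L,g)$. The following properties are immediate from the construction.
\begin{itemize}
\item[(P1)] We have $|f|\le C$ and $\vol(T_L)\le CL^{n+1}$. For each fixed $r$, the diameter of $B_r$ is bounded independently of $L$ and of the solution.
\item[(P2)] There is a function $\eps(r)$, independent of $L$ and of the solution, such that $\eps(r)\to0$ as $r\to\infty$ and, for all large $r\le L$,
\[
\|g-\delta\|_{C^2}+\|f-n\|_{C^1}\le\eps(r)\quad\text{on } T_L\setminus B_r .
\]
\end{itemize}
By (P1) and the energy bound,
\begin{equation}
\label{area}
\area(\Sigma)\le\beta+C\vol(\Omega).
\end{equation}

\subsection{Finding the $h$-PMC}
Using (P2), fix $r_0$ so large that the following statements hold outside $K=\overline B_{r_0}$, for every $L$-solution with $L>4r_0$.
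\begin{itemize}
\item[(a)] Lengths measured with $g$ and with $\delta$ agree up to a factor of $2$.
\item[(b)] On $\Sigma$ we have $|\mathrm{II}|^2+\Ric(\nu,\nu)+\bd_\nu f\ge1$.
\item[(c)] If $\Gamma$ is a component of $\Sigma$, and $q\in\Gamma$ has $\dist(q,K)\ge4$, then the part of $\Gamma$ within distance $1$ of $q$ has area at least $a=a(n)>0$.
\end{itemize}
For (b), note that $|\mathrm{II}|^2\ge f^2/n$, which is close to $n\ge2$, while the other two terms are close to zero. Statement (c) is the usual consequence of the monotonicity formula for hypersurfaces of bounded mean curvature \cite[\S17]{Sim}. By (P1), there is a constant $d_0$ with $\diam K\le d_0$.

\begin{prop}
\label{diam}
For any $L$-solution, at most one component of $\Sigma$ is disjoint from $K$. Moreover, every component $\Gamma$ of $\Sigma$ satisfies
\[
\diam\Gamma\le C\log\big(2+\area(\Gamma)\big).
\]
\end{prop}

\begin{proof}
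By (b), every Lipschitz function $\varphi$ supported in $\Sigma\setminus K$ satisfies
\begin{equation}
\label{Q}
Q(\varphi)\le\int_\Sigma|\grad\varphi|^2-\varphi^2 .
\end{equation}
In particular, $Q$ is negative on the indicator function of any component disjoint from $K$. The index bound allows at most one such component.

Now let $d=\diam\Gamma$. We may assume that $d\ge 10d_0+20$. Since $\Gamma$ is connected, it contains three points at mutual distance at least $d/2$: take two points at distance $d$, and a third at distance $d/2$ from the first. The open balls of radius $d/5$ about these points are at mutual distance at least $d/10>d_0$, so at least two of them miss $K$. By the index bound, one of these two balls has the property that $Q\ge0$ on all functions supported in it. Call its center $q$, and let $m(s)$ be the area of $\Gamma\cap\{\dist(q,\cdot)\le s\}$.

For $1\le s<d/5-1$, let $\varphi$ be the function of $\dist(q,\cdot)$ on $\Gamma$ that equals $1$ up to distance $s$, vanishes beyond distance $s+1$, and is linear in between. Then \eqref{Q} gives
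\[
0\le Q(\varphi)\le\big(m(s+1)-m(s)\big)-m(s),
\]
that is, $m(s+1)\ge2m(s)$. Since $m(1)\ge a$ by (c), iteration yields $\area(\Gamma)\ge 2^{d/5-2}a$.
\end{proof}

By \eqref{area} and (P1), we have $\area(\Sigma)\le CL^{n+1}$. This gives the next corollary.

\begin{corollary}
\label{small}
If $L$ is large, then every component $\Gamma$ of every $L$-solution satisfies $\diam\Gamma\le C\log L<L/8$.
\end{corollary}

The inequality $\kappa<\beta$ now keeps $\Sigma$ from lying entirely far from the origin.

\begin{prop}
\label{noescape}
If $L$ is large, then $\Sigma$ meets $B_{L/2}$ for every $L$-solution.
\end{prop}

\begin{proof}
Suppose instead that there is a sequence of $L$-solutions, with $L\to\infty$, for which $\Sigma$ misses $B_{L/2}$. The symbol $o(1)$ will refer to this sequence. By Proposition \ref{diam}, $\Sigma$ is connected.

Pick $p\in\Sigma$ and let $U$ be the flat open ball of radius $L/4$ about $p$. It is embedded in $T_L$ and disjoint from $B_{L/4}$. Let $y$ be Euclidean coordinates on $U$ centered at $p$. By (P2),
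\begin{equation}
\label{flat}
\|g-\delta\|_{C^2(U)}+\|f-n\|_{C^1(U)}=o(1).
\end{equation}
By Corollary \ref{small} and (a), we have $\Sigma\subset U$ and $\rho:=\max_\Sigma|y|\le2\diam\Sigma$. By the Jordan--Brouwer theorem, $\Sigma$ bounds a region $\Theta\subset\{|y|\le\rho\}$, and $\Omega$ is either $\Theta$ or its complement.

We first check that $\Omega=\Theta$. At a point of $\Sigma$ where $|y|=\rho$, the mean curvature of $\bd\Theta$ is at least that of the sphere $\{|y|=\rho\}$. The latter is at least $-o(1)$, because $|y|$ is convex with unit gradient for $\delta$, and the Christoffel symbols of $g$ are $o(1)$. If $\Omega$ were the complement of $\Theta$, then $\bd\Theta$ would have mean curvature $-f=-n+o(1)$. So $\Omega=\Theta$ for large $L$.

Now \eqref{area} gives $\area(\Sigma)\le\beta+C\rho^{n+1}$, and a second application of Proposition \ref{diam} gives
\[
\rho\le C\log\big(2+\beta+C\rho^{n+1}\big).
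\]
Hence $\rho\le C$. By \eqref{flat}, the vector field $X=y^i\bd_i$ therefore satisfies $|X|\le C$ and $\grad X=\mathrm{Id}+o(1)$ on $\overline\Omega$. Since $H=f$, the divergence theorem on $\Sigma$ and on $\Omega$ gives
\[
\int_\Sigma\div_\Sigma X=\int_\Sigma f\,\langle X,\nu\rangle=\int_\Omega f\div X+\langle\grad f,X\rangle .
\]
The integrand on the left is $n+o(1)$, and the one on the right is $n(n+1)+o(1)$. Thus
\begin{equation}
\label{dilate}
\area(\Sigma)=\big(n+1+o(1)\big)\vol(\Omega).
\end{equation}
On the other hand, the Euclidean isoperimetric inequality and \eqref{flat} give
\[
\area(\Sigma)\ge\big(n+1-o(1)\big)\,\beta^{\frac1{n+1}}\vol(\Omega)^{\frac n{n+1}} .
\]
As $\vol(\Omega)>0$, comparison with \eqref{dilate} shows that $\vol(\Omega)\ge\beta-o(1)$. Using \eqref{dilate} once more, we obtain
\[
\kappa\ge A^f(\Omega)=\big(1+o(1)\big)\vol(\Omega)\ge\beta-o(1).
\]
This contradicts $\kappa<\beta$.
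\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix one $L$ that is large enough for Proposition \ref{exist}, Corollary \ref{small}, and Proposition \ref{noescape}. Take $L$-solutions $\Sigma_k=\bd\Omega_k$ with $(g_k,f_k)\to(\delta,h_L)$. By Proposition \ref{noescape}, some component $\Gamma_k$ of $\Sigma_k$ meets $B_{L/2}$. By Corollary \ref{small} and (a), it is contained in $B_{3L/4}$.

By the Jordan--Brouwer theorem, $\Gamma_k$ separates $T_L$, so it is the boundary of a region whose outward normal is $\nu$. It has index at most one and area at most $CL^{n+1}$. By Theorem \ref{compact}, a subsequence of the $\Gamma_k$ converges to an almost embedded $h_L$-PMC in $(T_L,\delta)$. The limit lies in $\overline B_{3L/4}$, where $h_L=h$. It is therefore a closed, almost embedded $h$-PMC in $\R^{n+1}$.
\end{proof}

\begin{rem}
Theorem \ref{main} covers functions that violate (H2). Take a smooth $h>n$ that equals $n+(2+\sin|x|)\,|x|^{-1/2}$ for large $|x|$. Then $A^h(B_r)<A^n(B_r)\le\beta$ for all $r>0$, and $A^n(B_2)<0$. So the path $t\mapsto B_{2t}$ shows that $\omega<\beta$. However, $x\cdot\grad h$ is unbounded.
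\end{rem}

\section{PMCs in Asymptotically Flat Manifolds}
\label{asymp}

The following definition prescribes no rate of decay, so it includes the one used in \cite{Maz}.

\begin{defn}
\label{af}
A complete manifold $(M^{n+1},g_M)$ is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^{n+1}$ and, in these coordinates, $g_M-\delta$ and its first two derivatives tend to zero at infinity.
\end{defn}

For large $r$, let $B_r$ now denote the union of the compact set with the region $\{|x|<r\}$ of the end.

\begin{proof}[Proof of Theorem \ref{main2}]
After scaling the metric and the coordinates, we may assume that $c=n$. We follow Section \ref{pmc} with three adjustments.

\emph{The path.} In Lemma \ref{path}, let $\Psi$ be the identity on $B_R$ and define it by the same formula on the rest of $M$. It maps $M\setminus B_R$ into itself, so its Lipschitz constant is $1+o(1)$ as $R\to\infty$. The areas of the $\bd E_t$ are bounded, so $A^h(\Psi(E_t))\le A^h(E_t)+o(1)$ uniformly in $t$. The lemma follows as before.

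\emph{The closed manifold.} Form $T_L$ by deleting the part of the end outside $[-3L,3L]^{n+1}$ and identifying opposite faces of this cube. On $B_L$, put $g_L=g_M$ and $h_L=h$. On the rest of $T_L$, put
\[
g_L=\delta+\zeta_L\,(g_M-\delta),\qquad h_L=n+\zeta_L\,(h-n).
\]
Use $g_L$ in place of $\delta$ in Definition \ref{solution} and Proposition \ref{exist}. For large $r\le L$, the set $T_L\setminus B_r$ is still a torus with a ball removed, it carries the flat metric $\delta$, and (P1) and (P2) hold. The proofs of Proposition \ref{diam}, Corollary \ref{small}, and Proposition \ref{noescape} use nothing else about the ambient space, so they apply unchanged.

\emph{The limit.} Fix a large $L$ and take $L$-solutions $\Sigma_k=\bd\Omega_k$ with $(g_k,f_k)\to(g_L,h_L)$. A single component of $\Sigma_k$ need not separate $T_L$, so we choose $\Gamma_k$ differently. By Corollary \ref{small} and (a), the components that meet $K$ lie in $B_{L/2}$. There is at most one other component, and it cannot meet both $\bd B_{L/2}$ and $\bd B_{3L/4}$. Hence $\Sigma_k$ misses $\bd B_{r_k}$ for some $r_k\in\{L/2,3L/4\}$.

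Put $\Gamma_k=\Sigma_k\cap B_{r_k}$, which is non-empty by Proposition \ref{noescape}. The connected sphere $\bd B_{r_k}$ lies either outside or inside $\Omega_k$. Accordingly, $\Gamma_k$ is the boundary of $\Omega_k\cap B_{r_k}$ or of $\Omega_k\cup(T_L\setminus B_{r_k})$, and in both cases the outward normal is $\nu$. It has index at most one and area at most $CL^{n+1}$. Theorem \ref{compact} now gives an almost embedded $h_L$-PMC in $\overline B_{3L/4}$, where $(g_L,h_L)=(g_M,h)$.
\end{proof}

\end{document}
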